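\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\title{Optimal smoothness and exact asymptotics for the variance of grey-scale surface area estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grey-scale local algorithms estimate surface area by summing weighted grey-values over a random lattice. We determine how smooth the boundary must be for the variance to have the same order as for a smooth set. The critical H\"older class is $C^{1,1/4}$, unless the point spread function and the weight satisfy a balance condition, in which case it is $C^{1,\gamma_*}$ with $\gamma_*=(\sqrt{41}-5)/8\approx0.175$. The condition holds for the Gaussian and for all symmetric weights. Below the critical exponent we find the optimal power of the loss. Above it we give an asymptotic formula that needs neither convexity nor curvature. Its oscillating term is carried by the double normals of the boundary and is absent when these form a null set.
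\end{abstract}

\section{Introduction}
A digital grey-scale image records a blurred version of an object $X\subseteq\R^d$ at the points of a lattice. Svane \cite{S1} showed that a weighted count of the grey-values estimates the surface area $S(X)$ without asymptotic bias as soon as $\partial X$ is $C^1$. Her results on the variance \cite{S2} ask for much more. The general bound needs a $C^3$ boundary and a $C^3$ weight, which excludes the simplest algorithm, namely counting the grey-values in an interval. The asymptotic formula needs a smooth convex set with positive curvature, and it contains an oscillating term that is only bounded by the main term.

For volume estimators, the smoothness question was recently settled by Iosevich, Merlo and Mourgoglou \cite{IMM}, who found the critical class to be $C^{1,1/4}$. One might expect the same answer for surface area. The first part of this paper shows that this is correct for some algorithms, but that the most natural ones tolerate rougher boundaries. We find the critical exponent in every case.

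The second part computes the asymptotic variance for sets of arbitrary shape above the critical exponent and identifies the oscillating term.

Section \ref{setup} introduces the model, recalls earlier work and describes the results. Section \ref{pre} contains lemmas on level sets and trace estimates. The variance bound is proved in Section \ref{bound}, its optimality in Section \ref{sharp}, and the asymptotic formulas in Section \ref{asym}. Some open questions are collected at the end.

\section{Set-up and main results}\label{setup}
\subsection{Grey-scale images}
Let $d\ge2$. A point spread function (PSF) is a radial probability density $\rho$ on $\R^d$. With $\rho_a=a^{-d}\rho(\cdot/a)$, the intensity of a compact set $X$ is $\theta_a^X=\one_X*\rho_a$. For $(z,t)\in\R^{d-1}\times\R$, put
\[
P(t)=\int\rho(z,t)\,dz,\qquad \theta^H(t)=\int_t^\infty P(s)\,ds,\qquad p_t(z)=\frac{\rho(z,t)}{P(t)}.
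\]
Thus $\theta^H$ is the intensity profile of a halfspace, and $p_t$ is the conditional density of the PSF at height $t$.

\subsection{Grey-scale local algorithms}
Let $f:[0,1]\to\R$ have bounded variation and vanish outside $[\beta,\omega]\subset(0,1)$. Write
\[
F=f\circ\theta^H,\qquad \alpha_f=\int F(t)\,dt,\qquad g_a=f\circ\theta_a^X,
\]
and assume $\alpha_f\ne0$. Let $\La$ be a lattice with cell volume $c_\La$ and dual lattice $\La^*$, and let $\La'$ be $\La$ after a uniform random translation and an independent uniform random rotation. The estimator of \cite{S1,S2} is
\[
\hat S(f)^{a,b}(X)=\frac{c_\La b^d}{a\alpha_f}\sum_{z\in b\La'}g_a(z).
\]
We use $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$, write $\omega_d$ for the area of $S^{d-1}$, and set
\[
\|g\|_{(r)}^2=\Big(\frac r{2\pi}\Big)^{d-1}\int_{S^{d-1}}|\hat g(ru)|^2du.
\]
Parseval's identity for the periodization of $g_a$ gives, as in \cite{S2},
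\begin{equation}\label{var}
\Var(\hat S(f)^{a,b}(X))=\frac{b^{d-1}}{\omega_d\alpha_f^2}\sum_{\xi\in\La^*\setminus\{0\}}|\xi|^{1-d}\,\|a^{-1}g_a\|^2_{(2\pi|\xi|/b)}.
\end{equation}

\subsection{Known results}
The variance of the volume estimator is governed by $\|\one_X\|_{(r)}$. Brandolini, Hofmann and Iosevich \cite{BHI} proved $\|\one_X\|_{(r)}=O(r^{-1})$ for convex sets and for $C^{1,1/2}$ boundaries. By \cite{IMM}, this holds for all $C^{1,\gamma}$ boundaries if and only if $\gamma\ge1/4$. The asymptotic variance in the volume case is studied in \cite{J}.

For surface area, \cite[Thm.~4.1]{S2} gives the order $a^{-1}b^d$ when $\partial X$ and $f$ are $C^3$. For $a=b$ and smooth convex $X$ with positive curvature, \cite[Cor.~6.3]{S2} splits the variance into a lattice sum and an oscillating term. Closely related are the formulas of \cite{CLM,CGG} for lattice points in very thin translated annuli. They need no rotation, but also assume convexity and positive curvature.

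\subsection{Description of main results}
Call $(\rho,f)$ \emph{balanced} if
\begin{equation}\label{bal}
\int p_t(z)\,dF(t)=0\qquad\text{for all }z\in\R^{d-1}.
\end{equation}
For a Gaussian PSF this holds for every $f$, since $p_t$ does not depend on $t$. For a symmetric weight, $f(1-x)=f(x)$, it holds for every $\rho$, since $F$ and $t\mapsto p_t$ are even. For any other PSF, some interval weight is unbalanced, because only Gaussians are both radial and of product form. Define
\[
\kappa=\frac{1-\gamma}{4(1+\gamma)},\qquad
\delta=\begin{cases}\kappa-\gamma&\text{if $(\rho,f)$ is balanced},\\ \frac14-\gamma&\text{otherwise},\end{cases}\qquad \delta_+=\max(\delta,0).
\]
The \emph{critical exponent} $\gamma_0$ is the zero of $\delta$. It equals $\gamma_*=(\sqrt{41}-5)/8$ in the balanced case and $1/4$ otherwise.

For $C^{1,\gamma}$ boundaries, Theorem \ref{main} states that
\[
\Var(\hat S(f)^{a,b}(X))\le Ma^{-2\delta_+}\min(a^{-1}b^d,\;a^{-2}b^{d+1}),
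\]
and Theorem \ref{lower} shows that $\delta_+$ cannot be decreased. Hence, \emph{for every pair $(\rho,f)$, the bound $O(a^{-1}b^d)$ holds for all $C^{1,\gamma}$ sets if and only if $\gamma\ge\gamma_0$.}

A \emph{double normal} is a pair of distinct points $x,y\in\partial X$ such that $x-y$ is normal to $\partial X$ at both. Let $E$ be the set of their endpoints, and let
\[
\Lambda(\lambda)=\sum_{\xi\in\La^*\setminus\{0\}}|\xi|^{1-d}\,|\hat F(2\pi|\xi|/\lambda)|^2.
\]
If $\gamma>\gamma_0$ and $E$ is a null set, then Theorem \ref{formula} gives
\[
\Var(\hat S(f)^{a,b}(X))=\frac{2b^{d-1}}{\omega_d\alpha_f^2}\,S(X)\Lambda(b/a)+o(a^{-1}b^d)
\]
however $a$ and $b$ tend to zero. In general there is a further term, bounded in proportion to the area of $E$, and we compute it for smooth boundaries.

The exponent $1/4$ comes from a trace estimate due to \cite{IMM}. The exponent $\gamma_*$ comes from a new estimate for normal derivatives, Lemma \ref{normal}, together with the cancellation provided by \eqref{bal}.

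\section{Prerequisites}\label{pre}
\subsection{General assumptions and notation}
Throughout, the PSF satisfies the following condition, which is implied by either set of hypotheses in \cite[Thm.~4.1]{S2}.
\begin{cond}\label{cond}
$\rho$ is $C^2$, its derivatives of order at most two are $O(|x|^{-d-3})$, and $P(t)>0$ whenever $\theta^H(t)\in(0,1)$.
\end{cond}
We say that $X$ is $C^{1,\gamma}$ if it is compact and, near each boundary point, the subgraph of a function with $\gamma$-H\"older gradient. We take $0<\gamma\le1/2$, which covers smoother sets too. Note that
\begin{equation}\label{expo}
\tfrac14-\kappa=\frac{\gamma}{2(1+\gamma)},\qquad \tfrac14-2\gamma<\kappa-\gamma\le\delta.
\end{equation}
Surface measure is denoted by $\sigma$, the unit normal by $n$, and the shape operator by $W$, viewed as a $d\times d$ matrix annihilating $n$. We write $x=(x',x_d)$, $\langle s\rangle=1+|s|$ and
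\[
\eps=a^\gamma,\qquad k=ar.
\]
Implicit constants may depend on $X,\rho,f,\La,\gamma$ and on cutoff functions, but never on $a,b,r,t$. The parameter $a$ is always small.

\subsection{The level sets of a grey-scale image}
Let $J=[t_0,t_1]=(\theta^H)^{-1}([\beta,\omega])$ and $T=(\theta^H)^{-1}\circ\theta_a^X$, so that $g_a=F(T)$. For $t\in J$, let $\Gamma_t=\{T=t\}$, with surface measure $\sigma_t$. Put $N=\nabla T/|\nabla T|$ and $q=a|\nabla T|$.

\begin{lem}\label{layer}
Let $X$ be $C^{1,\gamma}$.

(i) The $\Gamma_t$ are $C^3$ hypersurfaces within distance $O(a)$ of $\partial X$. If $x\in\Gamma_t$, $y\in\partial X$ and $|x-y|\lesssim a$, then
\[
t=a^{-1}(x-y)\cdot n(y)+O(\eps),\qquad N(x)=n(y)+O(\eps),\qquad q(x)=1+O(\eps).
\]
Moreover, $|\nabla^lN|\lesssim\eps a^{-l}$ for $l=1,2$, and $|\nabla^lT|\lesssim a^{-l}$ for $l\le3$.

(ii) Suppose $(\rho,f)$ is balanced and $\chi$ is smooth. Let $(w,\mu)$ be either $(q^{-1}-1,F(t)dt)$ or $(aW,dF)$, where $W$ refers to the level sets. Then there are functions $w^0=O(\eps^2)$ and $w_s^1=O(\eps)$, supported within $O(a)$ of $\supp\chi$, such that for all smooth $v$,
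\begin{equation}\label{cancel}
\int_J\int_{\Gamma_t}\chi wv\,d\sigma\,\mu(dt)=\int_{\Gamma_{t_0}}w^0v\,d\sigma+a\int_J\int_{\Gamma_s}w_s^1\,\partial_Nv\,d\sigma\,ds.
\end{equation}
For $w=aW$, the gradient of $w_s^1$ along $\Gamma_s$ is $O(\eps/a)$.
\end{lem}

\begin{proof}
At distance $Da$ from $\partial X$, the intensity is within $\int_{|x|>D}\rho$ of $0$ or $1$, so $\Gamma_t$ is $O(a)$-close to $\partial X$. Use coordinates $x=y+a(z,t)$ with $n(y)=e_d$ and $(z,t)$ bounded. In a ball of radius $c/a$, the set is the subgraph of a Lipschitz function $\psi$ on $\R^{d-1}$ with
\[
|\psi(\zeta)|\lesssim\eps|\zeta|^{1+\gamma},\qquad|\nabla\psi(\zeta)|\lesssim\eps|\zeta|^\gamma.
\]
Replacing it by the whole subgraph changes the intensity $\theta$ and its first three derivatives by $O(a^3)$. For the subgraph,
\[
\partial_t\theta=-\int\rho(z-\zeta,t-\psi(\zeta))\,d\zeta,\qquad
\nabla_z\theta=\int\rho(z-\zeta,t-\psi(\zeta))\nabla\psi(\zeta)\,d\zeta.
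\]
Let $e(z,t)=p_t*\psi(z)$. Taylor's formula in $\psi$ and Condition \ref{cond} give $\theta=\theta^H+Pe+O(\eps^2)$ and $\partial_t\theta=-P+\partial_t(Pe)+O(\eps^2)$. They also show that $h=-\nabla_z\theta/\partial_t\theta$ is $O(\eps)$ in $C^2$ and equals $\nabla_ze+O(\eps^2)$ in $C^1$. Since $N$ is the direction of $(-h,1)$, we get (i), together with
\begin{equation}\label{first}
q^{-1}-1=\partial_te+O(\eps^2),\qquad aW=-\nabla_z^2e+O(\eps^2).
\end{equation}
Here $\partial_te$ and $\nabla_z^2e$ have Lipschitz constants $O(\eps)$.

Let $\Phi_t:\Gamma_{t_0}\to\Gamma_t$ be the flow of $\nabla T/|\nabla T|^2=aN/q$. By (i), its Jacobian satisfies $j_t=1+O(\eps)$ and $|\nabla j_t|\lesssim a^{-1}$, and its differential and the inverse are bounded. If $y$ is a point of $\partial X$ nearest to $x\in\Gamma_{t_0}$, then $\Phi_tx$ has coordinates $(0,t)+O(\eps)$. By \eqref{bal}, $\int e(z,t)\,dF(t)=0$ for all $z$. Hence $\int\nabla_z^2e\,dF=0$ and $\int F\partial_te\,dt=0$, and \eqref{first} yields
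\[
\int_Jw(\Phi_tx)\,\mu(dt)=O(\eps^2).
\]
Now pull the left side of \eqref{cancel} back to $\Gamma_{t_0}$ and insert $v(\Phi_tx)=v(x)+a\int_{t_0}^t(q^{-1}\partial_Nv)(\Phi_sx)\,ds$. This gives \eqref{cancel} with
\[
w^0(x)=\int_J(\chi w)(\Phi_tx)j_t(x)\,\mu(dt),\qquad
w_s^1(\Phi_sx)=\frac{\int_{t>s}(\chi w)(\Phi_tx)j_t(x)\,\mu(dt)}{q(\Phi_sx)j_s(x)},
\]
which have the stated bounds.
\end{proof}

By (i), the normal of $\Gamma_t$ is $\gamma$-H\"older, uniformly in $a$ and $t$. We may therefore cover $\partial X$ by finitely many small balls, called \emph{patches}, with the following property. In each patch, after a rigid motion, $\partial X$ and all $\Gamma_t$ agree with graphs of compactly supported functions $\phi$ for which the H\"older seminorm $[\nabla\phi]_\gamma$ is bounded by a fixed constant and $\|\phi\|_{C^1}$ is as small as we please. Such graphs are called \emph{admissible}.

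\subsection{Traces on rough hypersurfaces}
For a bounded real function $\psi$ on $\R^{d-1}$, let $\|\psi\|_*$ be the infimum of $\sum_jR_j\|\psi_j\|_\infty$ over uniformly convergent expansions $\psi=\sum_j\psi_j$ with $\supp\hat\psi_j\subseteq B(R_j)$. It is invariant under $\psi\mapsto c\psi(\cdot/c)$. A Littlewood--Paley decomposition gives
\begin{equation}\label{besov}
\|\psi\|_*\lesssim R\|\psi\|_\infty+R^{-\vartheta}[\nabla\psi]_\vartheta\qquad(R>0,\ 0<\vartheta\le1).
\end{equation}
The first lemma is a positive commutator argument in the spirit of Mourre \cite{M}.

\begin{lem}\label{flux}
Let $\phi$ be bounded and real with $\Lip(\phi)\|\psi\|_*\le1/4$. Let $v(\cdot,s)=v_s=e^{is\psi(D)}v_0$ with $v_0\in L^2(\R^{d-1})$. Then $\int|v(x,\phi(x))|^2dx\le2\|v_0\|_2^2$.
\end{lem}

\begin{proof}
Let $A=\sup_h\int|v(x,\phi(x)+h)|^2dx$. It is finite, because $\phi$, $\|v_s\|_2$ and $\|\partial_sv_s\|_2$ are bounded. Fix $h$ and put $G_s=\{\phi+h>s\}$. Integrating $\partial_s|v|^2$ below the graph and using that $\psi(D)$ is self-adjoint,
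\[
\int|v(x,\phi(x)+h)|^2dx=\|v_0\|_2^2+2\int\re\langle i\psi(D)\one_{G_s^c}v_s,\one_{G_s}v_s\rangle\,ds.
\]
The kernel of $\psi_j(D)$ is supported in $B(R_j)$, so only points with $|\phi+h-s|\le\Lip(\phi)R_j$ contribute to its term. That term is thus at most $2\Lip(\phi)R_j\|\psi_j\|_\infty A$. Summing gives $A\le\|v_0\|_2^2+A/2$.
\end{proof}

Part (b) of the next lemma is, in dual form, the graph estimate of \cite{IMM}; see \cite{BGT} for smooth hypersurfaces. We give a different, short proof.

\begin{lem}\label{trace}
Let $w\in L^2(\R^d)$, let $r$ be large, and let $\Gamma$ be the graph of a bounded function $\phi$.

(a) Let $0<\tau\le1$ and $\varrho\le r/2$. If $\hat w$ is supported where $||\xi|-r|\le\varrho$ and $|\xi_d|\ge\tau|\xi|/2$, and $\Lip(\phi)\le c_d\tau$, then $\|w\|^2_{L^2(\Gamma)}\lesssim\varrho\tau^{-1}\|w\|_2^2$.

(b) If $\hat w$ is supported where $||\xi|-r|\le1$ and $\Gamma$ is admissible, then for all $h\in\R$ and $\varrho\ge0$,
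\[
\int\sup_{|s-h|\le\varrho}|w(x',\phi(x')+s)|^2dx'\lesssim\langle r\varrho\rangle^2r^{1/2}\|w\|_2^2.
\]
\end{lem}

\begin{proof}
(a) On $\{1-|\eta|^2\ge\tau^2/4\}$, the function $\sqrt{1-|\eta|^2}$ is a sum of pieces $\psi_j$, $2^{-j}\gtrsim\tau$, with $|\psi_j|\lesssim2^{-j}$ and $|\nabla^2\psi_j|\lesssim2^{3j}$. By \eqref{besov} with $R=4^j$, their sum has $\|\cdot\|_*\lesssim\tau^{-1}$. Write $w=\int w_R\,dR$, where $w_R$ is the contribution of the sphere $|\xi|=R$. On each hemisphere, $d\sigma=R\,d\xi'/|\xi_d|$, so Lemma \ref{flux} gives
\[
\|w_R\|^2_{L^2(\Gamma)}\lesssim\tau^{-1}\int_{|\xi|=R}|\hat w|^2d\sigma.
\]
Now apply the Cauchy--Schwarz inequality in $R$.

(b) It suffices to treat $\varrho=h=0$. Indeed, the estimate is translation invariant, and the supremum is handled by the one-dimensional Sobolev inequality and $\|\partial_dw\|_2\le2r\|w\|_2$. Let $\mu=g\sigma$ with $g\in L^2(\Gamma)$ compactly supported. Lemma \ref{flux}, with $\psi=\phi$ and after rescaling, gives
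\[
\Big|\iint e^{i\lambda x\cdot y}\,d\mu_1(x)\,d\mu_2(y)\Big|\lesssim|\lambda|^{-(d-1)/2}\|g_1\|_2\|g_2\|_2
\]
for measures $\mu_l=g_l\sigma$ on $\Gamma$, or on any two translates of $\Gamma$. The kernel of $e^{it|D|^2/r}$ has modulus $C(r/|t|)^{d/2}$ and phase $-r|x-y|^2/4t$. Hence, for any mollification $\tilde\mu$ of $\mu$,
\[
|\langle e^{it|D|^2/r}\tilde\mu,\tilde\mu\rangle|\lesssim(r/|t|)^{1/2}\|g\|_2^2.
\]
Take a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-3,3]$. Writing $\eta$ as a Fourier integral and then removing the mollification,
\[
\int\eta\Big(\frac{|\xi|^2-r^2}r\Big)|\hat\mu(\xi)|^2d\xi\lesssim\|g\|_2^2\int|\hat\eta(t)|\,(r/|t|)^{1/2}dt\lesssim r^{1/2}\|g\|_2^2.
\]
This is the dual form of the claim.
\end{proof}

On smooth hypersurfaces, the normal derivative satisfies a trace estimate with no loss \cite{T,CHT}. The next lemma gives the loss on $C^{1,\gamma}$ hypersurfaces.

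\begin{lem}\label{normal}
Under the assumptions of Lemma \ref{trace}(b), $\|\partial_nw\|_{L^2(\Gamma)}\lesssim r^{1+\kappa}\|w\|_2$.
\end{lem}

\begin{proof}
Let $\|w\|_2=1$ and $\mathbf w=(w,r^{-1}\nabla w)$. Put $\tau_j=2^{-j}$ for $0\le j\le L$, where $\tau_L\asymp r^{\kappa-1/4}$. Let $\mathcal Q_j$ be the dyadic cubes in $\R^{d-1}$ of side $\ell_j\asymp c\tau_j^{1/\gamma}$, with $c$ small. By \eqref{expo}, $r\tau_j\ell_j\gtrsim r^{1/2}$. For $Q\in\mathcal Q_j$, let $\Gamma_Q$ be the part of $\Gamma$ over $Q$, let $x_Q\in\Gamma_Q$ lie over the centre, and let $n_Q=n(x_Q)$. On $\Gamma_Q$, $|n-n_Q|$ is at most a small multiple of $\tau_j$.

Take $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and define
\[
m_Q(\xi)=\eta\Big(\frac{\xi\cdot n_Q}{2r\tau_j}\Big),\qquad
A_Q(x)=\int\langle s\rangle^{-10d}\Big|\mathbf w\Big(x+\frac{s\,n_Q}{r\tau_j}\Big)\Big|ds.
\]
Since $m_Q(D)$ is a convolution along the line $\R n_Q$,
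\begin{equation}\label{AQ}
|\nabla m_Q(D)w|\lesssim rA_Q,\qquad|\nu\cdot\nabla m_Q(D)w|\lesssim r\tau_jA_Q\quad\text{if }|\nu-n_Q|\lesssim\tau_j.
\end{equation}
For $j\ge1$, let $Q^+$ be the parent of $Q$ and $w_Q=(m_{Q^+}-m_Q)(D)w$. Its spectrum lies in $\{|\xi\cdot n_Q|\ge2r\tau_j\}$. For $j=0$ we have $m_Q(D)w=w$. So for every chain $Q_0\supset\dots\supset Q_L$,
\begin{equation}\label{tele}
w=\sum_{j=1}^Lw_{Q_j}+m_{Q_L}(D)w.
\end{equation}

\emph{The $j$th term.} On $\Gamma_Q$, $|\partial_nw_Q|$ is bounded by $r\tau_j\sum|w'|$, where $w'$ runs through $(r\tau_j)^{-1}n_Q\cdot\nabla w_Q$ and the components of $r^{-1}\nabla w_Q$. By \eqref{AQ}, $|w'|\lesssim A_Q+A_{Q^+}$ everywhere. Let $\zeta_Q=\zeta((\cdot-x_Q)/\ell_j)$, where $\zeta$ is a fixed Schwartz function with spectrum in $B(1)$, chosen so that $|\zeta_Q|\ge1$ on $\Gamma_Q$. The spectrum of $\zeta_Qw'$ satisfies $||\xi|-r|\le2/\ell_j$ and $|\xi\cdot n_Q|\ge r\tau_j$. Also, $\Gamma_Q$ lies in a graph over $n_Q^\perp$ whose Lipschitz constant is a small multiple of $\tau_j$. Lemma \ref{trace}(a) therefore gives
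\[
\tau_j\ell_j\|w'\|^2_{L^2(\Gamma_Q)}\lesssim\|\zeta_Q(A_Q+A_{Q^+})\|_2^2\lesssim\int\Big\langle\frac{x-x_Q}{\ell_j}\Big\rangle^{-2d}|\mathbf w|^2dx,
\]
where we used $(r\tau_j)^{-1}\le\ell_j$. The right side has bounded sum over $Q\in\mathcal Q_j$. Hence the $j$th term of \eqref{tele} contributes $O(r\tau_j^{(1-1/\gamma)/2})$ to the norm. These bounds grow geometrically in $j$, and the last one is $O(r^{1+\kappa})$.

\emph{The remainder.} Write $\tau=\tau_L$ and $\ell=\ell_L$. Since $r\tau\cdot r^{1/4}\asymp r^{1+\kappa}$, by \eqref{AQ} it is enough to show that
\begin{equation}\label{rest}
\sum_{Q\in\mathcal Q_L}\|A_Q\|^2_{L^2(\Gamma_Q)}\lesssim r^{1/2}.
\end{equation}
After rescaling $s$, we may replace $n_Q$ in the definition of $A_Q$ by $\nu_Q=(n_Q\cdot e_d)n_Q$, which satisfies $\nu_Q\cdot(-\nabla\phi(x_Q'),1)=1$. Fix $s$ and put $h=s/(r\tau)$, so that $|h|\le|s|\ell$. For $x\in\Gamma_Q$, the vertical height of $x+h\nu_Q$ above $\Gamma$ is
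\[
h+O\big(|h|(\ell+|h|)^\gamma\big)=h+O(\langle s\rangle^2/r).
\]
The projections of the sets $\Gamma_Q+h\nu_Q$ to $\R^{d-1}$ overlap at most $O(\langle s\rangle^{d-1})$ times. So Lemma \ref{trace}(b) gives
\[
\sum_Q\|\mathbf w(\cdot+h\nu_Q)\|^2_{L^2(\Gamma_Q)}\lesssim\langle s\rangle^{d+3}r^{1/2},
\]
and \eqref{rest} follows from Minkowski's inequality.
\end{proof}

We shall use these estimates in dual form. For an amplitude $A(x,u)$ on an admissible graph $\Gamma$, let
\[
I[A](u)=\Big(\frac r{2\pi}\Big)^{(d-1)/2}\int_\Gamma A(x,u)e^{-irx\cdot u}\,d\sigma(x),\qquad u\in S^{d-1}.
\]
We write $I_t$ when $\Gamma=\Gamma_t$. The symbol $\cO(G)$ denotes a finite sum of amplitudes $g(x)s(n(x),u)$, where $|g|\lesssim G$, the support of $g$ lies in a fixed ball, and $s$ is a fixed smooth function. For constant $G$,
\begin{align}
\|I[\cO(G)]\|_{L^2(|u_d|\ge1/2)}&\lesssim G,\label{Ia}\\
\|I[\cO(G)]\|_{L^2(S^{d-1})}&\lesssim r^{1/4}G,\label{Ib}\\
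\|I[(u\cdot n)\cO(G)]\|_{L^2(S^{d-1})}&\lesssim r^\kappa G.\label{Ic}
\end{align}
Indeed, expanding $s$ in a Fourier series in its first argument reduces these to $s=1$. Pairing with a unit vector $h\in L^2(S^{d-1})$ then produces the wave $v=r^{(d-1)/2}\int h(u)e^{-irx\cdot u}du$. If $\zeta$ is a Schwartz function with spectrum in $B(1)$ and $|\zeta|\ge1$ on the ball, then $\zeta v$ has spectrum in $\{||\xi|-r|\le1\}$, and $\|\zeta v\|_2\lesssim1$ by Plancherel's theorem and the Cauchy--Schwarz inequality. So Lemmas \ref{trace} and \ref{normal} apply.

\section{Asymptotic bound on the variance}\label{bound}
\begin{thm}\label{main}
Let $X$ be $C^{1,\gamma}$, let $\rho$ satisfy Condition \ref{cond}, and let $f$ have bounded variation. There is an $M$ such that for all small $a$ and all $0<b\le1$,
\[
\Var(\hat S(f)^{a,b}(X))\le Ma^{-2\delta_+}\min(a^{-1}b^d,\;a^{-2}b^{d+1}).
\]
In particular, for $\gamma\ge\gamma_0$ and $R\ge1$, we have $\Var(\hat S(f)^{a,b}(RX))\le MR^{d-1}a^{-1}b^d$.
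\end{thm}

The proof rests on two lemmas. As in \cite{BHI}, directions close to the normal are treated separately from the others. For a smooth real function $\chi$, put
\[
V_\chi(u)=\Big(\frac r{2\pi}\Big)^{(d-1)/2}a^{-1}\widehat{\chi g_a}(ru).
\]

\begin{lem}\label{tang}
Let $\chi$ be supported in a patch, and let $\Omega\subseteq S^{d-1}$ be closed and avoid $\pm n(x)$ for all $x\in\partial X\cap\supp\chi$. For fixed $K$ and large $r\le K/a$, we have $\|V_\chi\|_{L^2(\Omega)}\lesssim r^\delta$.
\end{lem}

\begin{lem}\label{all}
For all $r>0$, we have $\|a^{-1}g_a\|_{(r)}\lesssim a^{-\delta_+}\min(1,k^{-1})$.
\end{lem}

Both proofs use partial integration along a $C^2$ hypersurface. Let $u_\top=u-(u\cdot n)n$ and suppose that $|u_\top|$ is bounded below. Then
\[
irI[A]=I\big[\operatorname{div}_\Gamma(Au_\top/|u_\top|^2)\big].
\]
We have $\operatorname{div}_\Gamma u_\top=-(u\cdot n)\tr W$, $\;u_\top\cdot\nabla(u\cdot n)=W(u,u)$ and $|u_\top|^2=1-(u\cdot n)^2$. So for compactly supported $C^1$ functions $A=A(x)$,
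\begin{align}
irI[A]&=I[\cO(|\nabla A|)]+I[(u\cdot n)\cO(|A||W|)],\label{p0}\\
irI[(u\cdot n)A]&=I[A\,W(u,u)]+I[(u\cdot n)\cO(|\nabla A|+|A||W|)].\label{p1}
\end{align}

\begin{proof}[Proof of Lemma \ref{tang}]
By the coarea formula,
\begin{equation}\label{coarea}
V_\chi=\int F(t)I_t[\chi]\,dt+\int F(t)I_t[\chi(q^{-1}-1)]\,dt.
\end{equation}
Note that $\eps\lesssim r^{-\gamma}$. By \eqref{Ib}, the second term has norm $O(\eps r^{1/4})=O(r^{1/4-\gamma})$. In the balanced case, \eqref{cancel} with $v=e^{-irx\cdot u}$, together with \eqref{Ib} and \eqref{Ic}, improves this to $O(\eps^2r^{1/4}+\eps kr^\kappa)=O(r^{\kappa-\gamma})$.

It remains to prove that
\begin{equation}\label{surf}
\|I_t[\chi]\|_{L^2(\Omega)}\lesssim r^{\kappa-\gamma}.
\end{equation}
Let $\Gamma_t$ be the graph of $\phi$, and let $\phi_\ell$ be its mollification at scale $\ell\le1/r$ by an even kernel. The graph of $\phi_\ell$ is admissible, with $|\partial_\ell\phi_\ell|\lesssim\ell^\gamma$ and $|W|\lesssim\ell^{\gamma-1}$. Denote its integrals by $I^\ell$. The first variation formula reads
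\[
\partial_\ell I^\ell[\chi]=I^\ell\big[\partial_\ell\phi_\ell\,n_d\big(-ir(u\cdot n)\chi+\partial_n\chi+\chi\tr W\big)\big].
\]
Hence, by \eqref{Ib}, \eqref{Ic} and \eqref{expo},
\[
\|I_t[\chi]-I^{1/r}[\chi]\|_{L^2}\lesssim\int_0^{1/r}\ell^\gamma\big(r^{1+\kappa}+\ell^{\gamma-1}r^{1/4}\big)d\ell\lesssim r^{\kappa-\gamma}.
\]
Finally, \eqref{p0} gives $\|I^{1/r}[\chi]\|_{L^2(\Omega)}\lesssim r^{-1}(r^{1/4}+r^{1-\gamma}r^\kappa)\lesssim r^{\kappa-\gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{all}]
For bounded $r$, use $\|g_a\|_1\lesssim a$. For large $r$, take a partition of unity near $\partial X$ subordinate to the patches, and in each patch let $\Omega=\{|u_d|\le1/2\}$. If $k\le1$, the claim follows from Lemma \ref{tang} on $\Omega$, and from \eqref{coarea} and \eqref{Ia} off $\Omega$.

Let $k\ge1$. Since $\nabla g_a=\int N\sigma_t\,dF(t)$, the function $ikV_1$ is the sum over the partition of
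\[
U=\int I_t[(u\cdot N)\chi]\,dF(t).
\]
Off $\Omega$, its norm is $O(1)$ by \eqref{Ia}. On $\Omega$, apply \eqref{p1} with $|W|\lesssim\eps/a$ to get
\[
U=\frac1{ik}\int I_t[\chi\,aW(u,u)]\,dF(t)+U',\qquad\|U'\|_{L^2(\Omega)}\lesssim\frac{\eps r^\kappa}k\le a^{\gamma-\kappa}.
\]
The first term has norm $O(\eps r^{1/4}/k)=O(a^{\gamma-1/4})$, which settles the unbalanced case. In the balanced case, \eqref{cancel} rewrites the first term as
\[
\frac1{ik}I_{t_0}[w^0(u,u)]-\int_JI_s[(u\cdot N)w_s^1(u,u)]\,ds.
\]
Apply \eqref{Ib} to the first summand. In the second, apply \eqref{p1} to each entry of $w_s^1$, and then \eqref{Ib} and \eqref{Ic}. The total is
\[
O\big(k^{-1}\eps^2r^{1/4}+k^{-1}\eps r^\kappa\big)=O(a^{2\gamma-1/4}+a^{\gamma-\kappa})=O(a^{\gamma-\kappa}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For all $C>0$,
\begin{equation}\label{sums}
\sum_{0<|\xi|\le C}|\xi|^{1-d}\lesssim C,\qquad\sum_{|\xi|>C}|\xi|^{-1-d}\lesssim\min(1,C^{-1}),
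\end{equation}
where $\xi\in\La^*$. With $\lambda=b/a$, it follows that $\sum_{\xi\ne0}|\xi|^{1-d}\min(1,\lambda^2/|\xi|^2)\lesssim\min(\lambda,\lambda^2)$. Now insert Lemma \ref{all} in \eqref{var}. The last claim follows because $\hat S(f)^{a,b}(RX)=R^{d-1}\hat S(f)^{a/R,b/R}(X)$.
\end{proof}

\begin{rem}
The proof of \eqref{surf}, combined with \eqref{Ia}, also shows that the surface measure of any compact $C^{1,\gamma_*}$ hypersurface satisfies $\int_{S^{d-1}}|\hat\sigma(ru)|^2du=O(r^{1-d})$.
\end{rem}

\section{Optimality of the exponents}\label{sharp}
\begin{thm}\label{lower}
Let $\rho$ and $f$ be as in Theorem \ref{main}, and let $0<\gamma<\gamma_0$. There are $\lambda>0$ and a $C^{1,\gamma}$ set $X$, homeomorphic to a ball, such that
\[
\limsup_{a\to0}\,a^{1-d+2\delta'}\Var(\hat S(f)^{a,\lambda a}(X))=\infty\qquad\text{for every }\delta'<\delta.
\]
If $\rho$ is Gaussian, $\lambda$ may be prescribed arbitrarily.
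\end{thm}

As in \cite{IMM}, we place oscillating bumps on disjoint parts of a flat face. In the balanced case a single oscillation cancels to first order, so we superpose a fast ripple on a slow wave that tilts it.

\begin{proof}
The function $\hat p_t$ is radial. For small $s$,
\[
m(k,s):=\int\hat p_t\big(k\sqrt{1-s^2}\big)e^{-ikst}\,dF(t)=m_0(k)+m_1(k)s+O(s^2),
\]
where $m_0=\int\hat p_t(k)\,dF(t)$ and $m_1=-ik\int t\,\hat p_t(k)\,dF(t)$. In the unbalanced case, fix $k>0$ with $m_0(k)\ne0$. In the balanced case, $m_0\equiv0$ and $m_1(k)/k\to i\alpha_f$ as $k\to0$, so we can fix $k>0$ with $m_1(k)\ne0$. For a Gaussian, $m_1(k)=ik\hat p_0(k)\alpha_f$ and any $k>0$ will do. Fix $\xi\in\La^*\setminus\{0\}$, and put $\lambda=2\pi|\xi|/k$ and $r=k/a$. By \eqref{var}, the variance is $\gtrsim a^{d-1}\|a^{-1}g_a\|_{(r)}^2$.

\emph{One bump.} Suppose that a $C^{1,\gamma}$ set agrees with $\{x_d\le0\}$ near $\overline B\times\{0\}$, where $B$ is a ball inside the unit ball of $\R^{d-1}$. Take a non-zero $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$. In the balanced case, let $\ell=a^{1/(2+2\gamma)}$, $\tau=\ell^\gamma$ and
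\[
\phi_0=\zeta\,\ell\tau\sin(x_1/\ell),\qquad\phi_1=\zeta\,a\eps\cos(x_1/\ell)\cos(rx_1).
\]
In the unbalanced case, let $\phi_0=0$ and $\phi_1=\zeta\,a\eps\cos(rx_1)$. For $s\in[0,1]$, replace the face over $B$ by the graph of $\phi_0+s\phi_1$, and let $g_a^s$ be the resulting weighted image. For $a$ small enough depending on $\zeta$, these functions have $C^{1,\gamma}$ norm bounded independently of $\zeta$. Their $C^1$ norm tends to zero with $a$.

Let $y$ be the point of this graph over $y'$. The intensity satisfies $\partial_s\theta(x)=\int\rho_a(x-y)\phi_1(y')\,dy'$, and $|\nabla\theta|=P(t)q/a$ on $\Gamma_t$. Since $g_a^s=-\int\one_{\{\theta\ge\theta^H(t)\}}dF(t)$ almost everywhere,
\[
\partial_s\widehat{g_a^s}(ru)=-\int\phi_1(y')\int_J\int_{\Gamma_t}\frac{a\rho_a(x-y)}{P(t)q(x)}e^{-irx\cdot u}\,d\sigma(x)\,dF(t)\,dy'.
\]
In the rescaled coordinates at $y$ from the proof of Lemma \ref{layer}, the part of $\Gamma_t$ within distance $c/a$ is a graph of height $t+O(\eps\langle z\rangle^{1+\gamma})$ and slope $O(\eps\langle z\rangle^\gamma)$. The remaining part is negligible by the decay of $\rho$. Hence
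\begin{equation}\label{shape}
a^{-1}\partial_s\widehat{g_a^s}(ru)=-a^{-1}\int\phi_1(y')e^{-iry\cdot u}m(k,u\cdot n(y))\,dy'+O(\eps^2).
\end{equation}
Consider the directions with $u_1>0$, $|u_d|\le cr^{-1/2}$ and $|u_j|\le c/r$ for $1<j<d$, where $c$ is small. They have measure $\asymp r^{3/2-d}$. For them, $ry\cdot u=ry_1+O(c)$, because $|y_d|\lesssim a^{1/2}$. In the balanced case, $\eps$ and $r^{-1/2}$ are $o(\tau)$, so $u\cdot n(y)=-\zeta\tau\cos(y_1/\ell)+o(\tau)$. By the Riemann--Lebesgue lemma, \eqref{shape} equals
\[
m_1\eps\tau\Big(\big(\tfrac14+O(c)\big)\int\zeta^2+o(1)\Big)\qquad\text{or}\qquad-m_0\eps\Big(\big(\tfrac12+O(c)\big)\int\zeta+o(1)\Big)
\]
in the balanced and unbalanced case, respectively, uniformly in $s$. Integrating over $s$ shows that $\|a^{-1}(g_a^1-g_a^0)\|_{(r)}$ is at least a constant times $\eps\tau r^{1/4}$ or $\eps r^{1/4}$. In both cases this is $\asymp a^{-\delta}$, by \eqref{expo}. So for every small $a$, one of $s=0,1$ gives
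\[
\|a^{-1}g_a^s\|_{(r)}\ge c_\zeta a^{-\delta}.
\]

\emph{Infinitely many bumps.} Start from a smooth convex body with a flat face, and choose balls $B_j$ in that face with disjoint closures, shrinking to a point. Insert a bump over $B_j$ at a scale $a_j<a_{j-1}/2$ so small that the norm above exceeds $a_j^{-\delta+1/j}$. For fixed small $a$, this norm depends continuously on $\one_X\in L^1$. Indeed, the intensity then varies uniformly, and the countably many discontinuities of $f$ have null preimage. We can therefore choose the later scales so small that each lower bound survives up to a factor $2$. The bumps have disjoint supports and bounded $C^{1,\gamma}$ norms, so the limit set is $C^{1,\gamma}$.
\end{proof}

The two rates in Theorem \ref{main} are also optimal for smooth sets. For $a^{-1}b^d$, see Corollary \ref{limit} below. For $a^{-2}b^{d+1}$, see the example of a ball and a discontinuous weight in \cite[Sect.~5]{S2}.

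\section{Asymptotic variance formulas}\label{asym}
Short chords of $\partial X$ are almost tangent, so the double normals form a compact set of pairs, and $E$ is compact.

Suppose for a moment that $\partial X$ is $C^\infty$. If $x-y\neq0$ is normal at $y$, let $H_{xy}$ be the Hessian of $\frac12|x-\cdot|^2$ on $\partial X$ at $y$, and let $m_{xy}$ be its number of negative eigenvalues. Put $\epsilon_{xy}=n(x)\cdot(x-y)/|x-y|$. Define
\begin{equation}\label{Y}
Y(r,k)=\re\int_E\sum_y\frac{i^{-m_{xy}}e^{ir|x-y|}}{|\det H_{xy}|^{1/2}}\,\hat F(-k\epsilon_{xy})\hat F(-k\epsilon_{yx})\,d\sigma(x),
\end{equation}
where the sum runs over the double normals $(x,y)$ with $\det H_{xy}\ne0$. We shall see that the integral converges absolutely.

\begin{thm}\label{formula}
Let $X$ be $C^{1,\gamma}$ with $\gamma>\gamma_0$, and let $\rho$ and $f$ be as in Theorem \ref{main}. As $(a,b)\to(0,0)$,
\begin{equation}\label{exact}
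\Var(\hat S(f)^{a,b}(X))=\frac{2b^{d-1}}{\omega_d\alpha_f^2}\Big(S(X)\Lambda(b/a)+Z(a,b)\Big)+o(a^{-1}b^d),
\end{equation}
where $|Z(a,b)|\le M_X\sigma(E)\Lambda(b/a)$ and $M_X$ depends only on $X$. If $\partial X$ is $C^\infty$, then \eqref{exact} holds with
\[
Z(a,b)=\sum_{\xi\in\La^*\setminus\{0\}}|\xi|^{1-d}\,Y(2\pi|\xi|/b,\;2\pi|\xi|a/b).
\]
\end{thm}

The double normals play a role similar to that of periodic geodesics in the two-term Weyl law \cite{DG}.

\begin{proof}
Fix $K$. By Lemma \ref{all}, the bound $|\hat F(k)|\lesssim1/k$ and \eqref{sums}, the terms with $2\pi|\xi|a/b>K$ contribute $O(K^{-1}a^{-1}b^d)$ to either side of \eqref{exact}. For the other terms, the weights $|\xi|^{1-d}$ have sum $O(Kb/a)$, and $r=2\pi|\xi|/b\to\infty$. So it suffices to take a sequence with $a\to0$, $r\to\infty$ and $ar\to k\in[0,K]$, and to show that
\begin{equation}\label{goal}
\limsup\big|\|V_1\|_2^2-2S(X)|\hat F(k)|^2\big|\le2M_X\sigma(E)|\hat F(k)|^2,
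\end{equation}
and that in the smooth case the difference equals $2Y(r,k)+o(1)$. Put $\cB(\chi_1,\chi_2)=\int V_{\chi_1}\overline{V_{\chi_2}}\,du$. This is a real symmetric form.

\emph{Step 1: one patch.} Let $\chi$ be supported in a patch. Take a smooth function $\psi$ on $S^{d-1}$ that equals $1$ for $|u_d|\ge3/4$ and $0$ for $|u_d|\le1/2$, and let $\Psi(z)=\int\psi(u)e^{-iz\cdot u}du$. Since $\delta<0$, Lemma \ref{tang} shows that, up to $o(1)$, $\cB(\chi,\chi)$ equals
\[
\Big(\frac r{2\pi}\Big)^{d-1}\iint F(t)F(t')\int_{\Gamma_t}\int_{\Gamma_{t'}}\frac{\chi(x)\chi(y)}{q(x)q(y)}\Psi(r(x-y))\,d\sigma(y)\,d\sigma(x)\,dt\,dt'.
\]
The vectors $z=r(x-y)$ stay within bounded distance of the cone $|z_d|\le|z|/4$, where $\Psi$ decreases rapidly by non-stationary phase. As $x$ tends to a boundary point with normal $n$, Lemma \ref{layer} shows that the surface $r(x-\Gamma_{t'})$ converges locally in $C^1$ to the hyperplane $z\cdot n=k(t-t')$. By Fourier inversion, the integral of $\Psi$ over this hyperplane is $2(2\pi)^{d-1}\cos(k(t-t'))$. Dominated convergence and polarization now give
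\begin{equation}\label{diag}
\cB(\chi_1,\chi_2)\to2|\hat F(k)|^2\int_{\partial X}\chi_1\chi_2\,d\sigma
\end{equation}
when $\chi_1$ and $\chi_2$ are supported in the same patch. With a fixed partition of unity, it follows that for every $\chi$,
\begin{equation}\label{L2}
\limsup\|V_\chi\|_2^2\le M_X|\hat F(k)|^2\int_{\partial X}\chi^2\,d\sigma.
\end{equation}

\emph{Step 2: no double normals.} Suppose that distinct points $x_0,y_0\in\partial X$ do not form a double normal, say $x_0-y_0$ is not parallel to $n(x_0)$. Choose $\psi$ equal to $1$ near $\pm n(x_0)$ and to $0$ near $\pm(x_0-y_0)/|x_0-y_0|$. Let $\chi_1$ and $\chi_2$ be supported sufficiently near $x_0$ and $y_0$. Then $\|(1-\psi)V_{\chi_1}\|_2\to0$ by Lemma \ref{tang}, and $\int\psi V_{\chi_1}\overline{V_{\chi_2}}\,du\to0$ by non-stationary phase in $u$. So $\cB(\chi_1,\chi_2)\to0$. By compactness and a fine partition of unity, \eqref{diag} holds whenever $\supp\chi_1\times\supp\chi_2$ contains no double normal.

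Now let $0\le\chi\le1$ with $\chi=1$ near $E$, and write
\[
\|V_1\|_2^2=\cB(1-\chi,1+\chi)+\cB(\chi,\chi).
\]
Apply \eqref{diag} to the first term and \eqref{L2} to the second. Letting $\chi$ decrease to $\one_E$ proves \eqref{goal}, after enlarging $M_X$.

\emph{Step 3: smooth boundaries.} Take $\gamma=1/2$. By Step 2 and a partition of unity, it remains to consider $\chi_1$ and $\chi_2$ supported near the two ends $x_0$ and $y_0$ of a double normal. We must show that $\cB(\chi_1,\chi_2)$ equals, up to $o(1)$, twice the expression \eqref{Y} with the factor $\chi_1(x)\chi_2(y)$ inserted.

Let $D$ be the signed distance to $\partial X$. By Lemma \ref{layer}, $T=D/a+O(\eps)$. As $F$ has bounded variation, $a^{-1}|g_a-F(D/a)|$ has integral $O(\eps)$ along each vertical line in a patch. By Lemma \ref{trace}(b), replacing $g_a$ by $F(D/a)$ changes $V_{\chi_1}$ and $V_{\chi_2}$ by $O(\eps r^{1/4})=o(1)$ in $L^2$. We make this replacement, use the coordinates $x+atn(x)$, and integrate in $u$ by the Bessel asymptotics
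\[
\int_{S^{d-1}}e^{-iz\cdot u}du=2\re\Big[\Big(\frac{2\pi}{|z|}\Big)^{(d-1)/2}e^{i|z|-i\pi(d-1)/4}A(|z|)\Big],
\]
where $A$ is a symbol of order zero that tends to $1$. The result is
\[
\cB(\chi_1,\chi_2)=2\re\iint\Big(\frac r{2\pi|x-y|}\Big)^{(d-1)/2}e^{ir|x-y|-i\pi(d-1)/4}G_r(x,y)\,d\sigma(y)\,d\sigma(x)+o(1),
\]
where $G_r\to\chi_1(x)\chi_2(y)\hat F(-k\epsilon_{xy})\hat F(-k\epsilon_{yx})$ in $C^\infty$.

For $y$ near $y_0$, the normal line at $y$ meets $\partial X$ transversally at a unique point $\Pi(y)$ near $x_0$. The critical points of $y\mapsto|x-y|$ form the set $\Pi^{-1}(x)$, and the Hessian there is $H_{xy}/|x-y|$. The differential of $\Pi$, followed by orthogonal projection onto the tangent space at $y$, is $H_{xy}$. Thus $|\det D\Pi|\asymp|\det H_{xy}|$. By the area formula, $\sum_{y\in\Pi^{-1}(x)}|\det H_{xy}|^{-1/2}$ is integrable in $x$, so \eqref{Y} converges absolutely. By Sard's theorem, the critical values of $\Pi$ on $\supp\chi_2$ form a compact null set. In view of \eqref{L2} and dominated convergence, we may assume that $\chi_1$ vanishes near this set.

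Stationary phase in $y$ \cite[Thm.~7.7.5]{H} then applies uniformly in $x$ and gives
\[
\cB(\chi_1,\chi_2)=2\re\int\sum_{y\in\Pi^{-1}(x)}\frac{i^{-m_{xy}}e^{ir|x-y|}}{|\det H_{xy}|^{1/2}}\,G_r(x,y)\,d\sigma(x)+o(1).
\]
Along each local branch $y(x)$, the gradient of $|x-y(x)|$ is the part of $(x-y)/|x-y|$ tangent at $x$. It vanishes exactly when $(x,y)$ is a double normal. The set where it does not vanish contributes $o(1)$, by the coarea formula and the Riemann--Lebesgue lemma. What remains is the claimed expression.
\end{proof}

\begin{cor}\label{limit}
Suppose in addition that $\sigma(E)=0$. Then, as $a,b\to0$,
\begin{align*}
b^{1-d}\Var(\hat S(f)^{a,b}(X))&\to2\omega_d^{-1}\alpha_f^{-2}S(X)\Lambda(\lambda)&&\text{if }b/a\to\lambda\in(0,\infty),\\
ab^{-d}\Var(\hat S(f)^{a,b}(X))&\to c_\La\alpha_f^{-2}S(X)\int F(t)^2dt&&\text{if }b/a\to\infty.
\end{align*}
This applies to every convex body with real analytic boundary that is not of constant width.
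\end{cor}

\begin{proof}
The function $\Lambda$ is continuous. The quotient $\Lambda(\lambda)/\lambda$ is a Riemann sum, and by \eqref{sums} it converges as $\lambda\to\infty$ to
\[
c_\La\omega_d\int_0^\infty|\hat F(2\pi s)|^2ds=\tfrac12c_\La\omega_d\int F^2.
\]
For an analytic convex body, $E$ is the zero set of an analytic function on the connected manifold $\partial X$. So either $\sigma(E)=0$ or every normal is double. In the latter case the width function has zero gradient and is constant.
\end{proof}

\begin{rem}
Let $X$ be smooth and convex. Each point lies on at most one double normal, and there $|\det D\Pi|=|\det H_{xy}|$. The Cauchy--Schwarz inequality and the area formula give $|Y(r,k)|\le\sigma(E)|\hat F(k)|^2$, hence $|Z|\le\sigma(E)\Lambda$. This sharpens the bound on the oscillating term in \cite[Cor.~6.3]{S2} by the factor $\sigma(E)/S(X)$, with no curvature assumption. For a ball of radius $R$, we have $H_{xy}=-\mathrm{Id}$ and $Y=S(X)\re\big(i^{1-d}e^{2irR}\hat F(-k)^2\big)$.
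\end{rem}

\section{Discussion and open questions}
The results bear on the choice of weight. A symmetric weight lowers the critical exponent from $1/4$ to $\gamma_*$, whatever the PSF. In the regime $b/a\to\infty$ of Corollary \ref{limit}, the weight enters only through $\alpha_f^{-2}\int F^2$. Among weights supported in $[\beta,\omega]$, the Cauchy--Schwarz inequality shows that this is minimized by $\one_{[\beta,\omega]}$, the choice proposed heuristically in \cite{S2}. Also, $|\hat F(k)|\le\min(\|F\|_1,\|dF\|/k)$ and \eqref{sums} give $\Lambda(\lambda)\le M_\La\lambda\|F\|_1\|dF\|$. So Theorem \ref{formula} recovers the dependence on $f$ in \cite[Thm.~4.1]{S2} for all $\gamma>\gamma_0$.

Several questions remain. Theorem \ref{main} includes the endpoint $\gamma=\gamma_0$, but Theorem \ref{formula} does not. We have computed $Z$ only for $C^\infty$ boundaries. When $b/a\to0$, formula \eqref{exact} says less than Theorem \ref{main}, and the exact asymptotics on the scale $a^{-2}b^{d+1}$ are not determined here. For a non-Gaussian PSF, the ratio $b/a$ in Theorem \ref{lower} is chosen by us, and special ratios might allow rougher sets. Finally, the lattice has been isotropic throughout, and the case of a fixed orientation, raised in \cite{S2}, is not addressed.

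\begin{thebibliography}{99}
\bibitem{BHI} L. Brandolini, S. Hofmann, A. Iosevich, Sharp rate of average decay of the Fourier transform of a bounded set, \emph{Geom. Funct. Anal.} 13 (2003), 671--680.
\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov, Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds, \emph{Duke Math. J.} 138 (2007), 445--486.
\bibitem{CLM} Z. Cheng, J. L. Lebowitz, P. Major, On the number of lattice points between two enlarged and randomly shifted copies of an oval, \emph{Probab. Theory Related Fields} 100 (1994), 253--268.
\bibitem{CHT} H. Christianson, A. Hassell, J. A. Toth, Exterior mass estimates and $L^2$-restriction bounds for Neumann data along hypersurfaces, \emph{Int. Math. Res. Not.} (2015), 1638--1665.
\bibitem{CGG} L. Colzani, B. Gariboldi, G. Gigante, Variance of lattice point counting in thin annuli, arXiv:1807.06889.
\bibitem{DG} J. J. Duistermaat, V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, \emph{Invent. Math.} 29 (1975), 39--79.
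\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{IMM} A. Iosevich, A. Merlo, M. Mourgoglou, Sharp decay of the spherical averages of the Fourier transform of open sets, arXiv:2611.04426.
\bibitem{J} J. Jan\'a\v{c}ek, An asymptotics of variance of the lattice points count, arXiv:math/0703415.
\bibitem{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981), 391--408.
\bibitem{S1} A. M. Svane, Estimation of intrinsic volumes from digital grey-scale images, \emph{J. Math. Imaging Vision} 49 (2014), 352--376.
\bibitem{S2} A. M. Svane, Asymptotic variance of grey-scale surface area estimators, arXiv:1401.0808.
\bibitem{T} D. Tataru, On the regularity of boundary traces for the wave equation, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1998), 185--206.
\end{thebibliography}

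\end{document}
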